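\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\HM}{\mathcal H}
\newcommand{\DC}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\frac{dt}{t}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Partial regularity of stationary submanifolds of the integral Menger curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

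\begin{document}
\maketitle

\begin{abstract}
We prove that submanifolds of dimension $m\ge2$ and arbitrary codimension which are stationary for the integral Menger curvature $\E_p$, $p>m(m+2)$, under an area constraint have square integrable curvature. Their mean curvature is locally bounded outside a closed set of codimension at least $2(m^2+m-2)/(p-2)$. If the diameter in the definition of the energy is replaced by the Euclidean norm of the edge lengths and $p$ is even, they are $C^\infty$ outside this set. The results apply to the minimizers in every isotopy class.
\end{abstract}

\tableofcontents

\section{Introduction}

Three points of a curve determine a circle. The inverse $c(x,y,z)$ of its radius, introduced by Karl Menger~\cite{Me}, measures how the curve bends without any reference to derivatives. Integrals of this quantity have been successful in two rather different subjects. The triple integral of $c^2$ is a key to rectifiability and analytic capacity~\cite{Le,Da}. Higher powers, proposed by Gonzalez and Maddocks~\cite{GoM} and analyzed by Strzelecki, Szuma\'nska and von der Mosel~\cite{SSM}, prevent a curve from crossing itself, so that minimizing them selects an optimal shape in each knot class.

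This program was extended to surfaces by Strzelecki and von der Mosel~\cite{SM} and, with a variant of the curvatures of Lerman and Whitehouse~\cite{LW}, to all dimensions by Kolasi\'nski~\cite{Ko}. For a tuple $\by=(y_0,\dots,y_{m+1})$ of points of $\R^n$ with convex hull $\Delta\by$, and for an $m$-dimensional submanifold $\Sigma$, one sets
\[
  \DC(\by)=\frac{\HM^{m+1}(\Delta\by)}{(\diam\by)^{m+2}},
  \qquad
  \E_p(\Sigma)=\int_{\Sigma^{m+2}}\DC(\by)^p\,d\HM^m_{y_0}\cdots d\HM^m_{y_{m+1}} .
\]
The diameter is not a smooth function of the points. We therefore also consider the comparable energy $\tE_p$ in which $\diam\by$ is replaced by $(\sum_{i<j}|y_i-y_j|^2)^{1/2}$.

Above the scale invariant exponent, that is for $p>m(m+2)$, the objects of finite energy are well understood. Under weak assumptions they are embedded $C^{1,\alpha}$ manifolds~\cite{Ko,DV}. Blatt and Kolasi\'nski~\cite{BK} proved that a compact $C^1$ submanifold has finite energy exactly when it is locally a graph of class $W^{1+s,p}$, $s=1-m(m+1)/p$. Kolasi\'nski, Strzelecki and von der Mosel~\cite{KSM} then obtained compactness, and with it minimizers in isotopy classes.

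This leaves the question whether the optimal shapes are any smoother than their competitors. The Euler--Lagrange equation is nonlocal and degenerate, and since the energy controls more than one derivative, there is no maximum principle to work with. For curves, Blatt and Reiter~\cite{BR} proved smoothness of the critical points of modified energies whose energy space is a Hilbert space, and Steenebr\"ugge and Vorderobermeier~\cite{SV} added analyticity. Sharp lower bounds have recently been found for the Menger curvature of curves~\cite{DS} and for tangent-point energies of hypersurfaces~\cite{DvdM}. As far as we know, no regularity beyond that of the energy space has been established for stationary points of $\E_p$ in any dimension $m\ge2$.

\begin{defin}\label{def:stat}
A closed embedded $m$-dimensional $C^1$ submanifold $\Sigma\subset\R^n$ with $\E_p(\Sigma)<\infty$ is \emph{stationary} for $\E_p$ if there is a $\lambda>0$ such that $\mathcal F=\E_p+\lambda\HM^m$ satisfies
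\[
  \liminf_{t\downarrow0}\frac{\mathcal F((\mathrm{id}+tX)(\Sigma))-\mathcal F(\Sigma)}{t}\ge0
  \qquad\text{for all }X\in C_c^\infty(\R^n,\R^n).
\]
The same definition is used for $\tE_p$.
\end{defin}

We answer the question by a partial regularity theorem.

\begin{thm}\label{thm:main}
Let $2\le m<n$ and $p>m(m+2)$, and put
\[
  s=1-\frac{m(m+1)}p,\qquad \tau=\frac{2(m^2+m-2)}{p-2}\in(0,2).
\]
Suppose that $\Sigma$ is stationary for $\E_p$ or for $\tE_p$.
\begin{enumerate}
\item[(i)] $\Sigma$ is locally the graph of a function in $W^{2,2}\cap W^{1+s+2/p,\,p}$.
\item[(ii)] Let $\sing\Sigma$ be the closed set of points near which the mean curvature is not essentially bounded. Then
\[
  \HM^{m-\tau}(\sing\Sigma)=0,
\]
and $\Sigma\setminus\sing\Sigma$ is locally a graph of class $W^{2,q}$ for every $q<\infty$.
\item[(iii)] A point near which $\Sigma$ is of class $C^{1,\alpha}$ for some $\alpha>1-\tau/2$ does not belong to $\sing\Sigma$.
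\end{enumerate}
\end{thm}

For the smooth denominator, the regular part is as smooth as the exponent allows our argument to go.

\begin{thm}\label{thm:smooth}
Let $m,n,p$ be as above and let $\Sigma$ be stationary for $\tE_p$. Then $\Sigma\setminus\sing\Sigma$ is of class $C^{k}$ for every integer $k<p$. If $p$ is an even integer, it is of class $C^\infty$.
\end{thm}

Together with the compactness theory of~\cite{KSM} this gives

\begin{cor}\label{cor:min}
Let $m,n,p$ be as above. Every ambient isotopy class of closed connected $m$-dimensional $C^1$ submanifolds of $\R^n$ contains a minimizer of $\E_p$, and one of $\tE_p$, among its members of area one. Theorem~\ref{thm:main} applies to all these minimizers, and Theorem~\ref{thm:smooth} to those of $\tE_p$.
\end{cor}

\begin{proof}
A sequence of closed connected submanifolds with bounded area and bounded $\E_p$ has, after translations, a subsequence converging in $C^1$ to an embedded submanifold which is isotopic to almost all of its members \cite[Regularity Theorem, Theorems~3 and~4, and the remark after Corollary~1]{KSM}. Fatou's lemma gives minimizers of both energies. By scaling, a minimizer $\Sigma$ of $\E_p$ minimizes $\E_p\cdot(\HM^m)^b$ in its class, where $b=p/m-m-2>0$. As $xy^b\ge1$ implies $x+by\ge1+b$ for $x,y>0$, it also minimizes $\E_p+\lambda\HM^m$ with $\lambda=b\,\E_p(\Sigma)$. The same holds for $\tE_p$.
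\end{proof}

For $p\le 2m(m+1)-2$ we have $\HM^{m-1}(\sing\Sigma)=0$. For instance, a stationary torus of revolution has no singular points when $8<p\le10$. In general we do not prove that $\sing\Sigma$ is empty, and we do not know whether the exponent $\tau$ is optimal. Convexity alone cannot exclude singularities in problems of order higher than one, as the example in~\cite{BS} shows. For the energy $\E_p$ itself we claim nothing beyond bounded mean curvature and $W^{2,q}$ on the regular part.

The proof rests on a feature that curves do not have. Formally, with $V=(m+2)\int_{\Sigma^{m+1}}\DC(\cdot,y_1,\dots,y_{m+1})^p$, the Euler--Lagrange equation reads
\[
  (\lambda+V)\,\vec H=(\nabla V)^\perp .
\]
On a $C^2$ submanifold the simplices of size $r$ contribute $O(r^{m(m+1)-2})$ to the right hand side, which is summable over the scales precisely when $m\ge2$. The degenerate nonlocal operator is then a term of lower order, and the equation prescribes the mean curvature. For a general submanifold of finite energy the roles are reversed. The transition occurs when the tangent planes oscillate by $r^{1-\tau/2}$ on balls of radius $r$. In Section~\ref{sec:diff} we gain enough differentiability to put $\HM^{m-\tau}$-almost every point below this threshold. In Section~\ref{sec:eps} we show that such points are regular.

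We borrow several ideas. The iteration of difference quotients is modeled on the work of Brasco and Lindgren~\cite{BL} on the fractional $p$-Laplacian. Treating a nonlocal term as a perturbation of a local one is the approach of De Filippis and Mingione~\cite{DM} to mixed problems, where the nonlocal energy has order less than one. The blow-up argument is of the classical type found in~\cite{Ev}, and the description of the energy by second differences goes back to~\cite{BK}.

\section{Oscillations and Sobolev-Slobodeckij spaces}\label{sec:osc}

We collect the tools from real analysis that will be needed. Balls $B(x,r)$ and $B_r=B(0,r)$ are open balls in $\R^m$, and $K_t=t^{-m}K(\cdot/t)$ for a kernel $K$. For $0<\beta<1$, the space $W^{1+\beta,p}$ consists of the $v\in W^{1,p}$ with
\[
  [Dv]_{\beta,p}^p=\iint\frac{|Dv(x)-Dv(y)|^p}{|x-y|^{m+\beta p}}\,dx\,dy<\infty .
\]
If $\beta>m/p$, it embeds into $C^{1,\beta-m/p}$. For $v\in C^1$ let $\omega_v(x,t)$ be the oscillation of $Dv$ on $B(x,t)$. Since $|Dv(x)-Dv(y)|\le\omega_v(x,|x-y|)$, the integral in the next lemma dominates $[Dv]^p_{\beta,p}$, also locally.

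\begin{lem}\label{lem:morrey}
If $m/p<\beta<1$ and $v\in W^{1+\beta,p}(\R^m)$, then
\[
  \int_{\R^m}\int_0^\infty\omega_v(x,t)^p\,t^{-\beta p}\dt\,dx\le C[Dv]^p_{\beta,p}.
\]
\end{lem}

\begin{proof}
Fix $\beta'\in(m/p,\beta)$. The fractional Morrey inequality \cite[Section~8]{DPV} gives
\[
  \omega_v(x,t)^p\le Ct^{\beta'p-m}\iint_{B(x,t)^2}\frac{|Dv(y)-Dv(z)|^p}{|y-z|^{m+\beta'p}}\,dy\,dz .
\]
For fixed $y,z$, integrate over $x\in B(y,t)$ and then over $t\ge|y-z|/2$.
\end{proof}

The second lemma is a version of Bernstein's inverse theorem of approximation theory.

\begin{lem}\label{lem:bern}
Let $K\in C_c^\infty(B_1)$ with $\int K=1$, let $m/p<\beta<1$, and let $t_j=2^{-j}t_0$. For a $C^1$ function $v$ on $B(z,\rho+3t_0)$ put
\[
  a_0=t_0^{-1-\beta}\|v\|_{L^p(B(z,\rho+3t_0))},\qquad
  a_i=t_i^{-1-\beta}\|v-K_{t_i}*v\|_{L^p(B(z,\rho+2t_0))}\quad(i\ge1),
\]
and $b_j=t_j^{-\beta}\|\omega_v(\cdot,t_j)\|_{L^p(B(z,\rho))}$. Then $\sup b_j\le C\sup a_i$ and $\sum b_j^p\le C\sum a_i^p$, with $C$ independent of $z$, $\rho$ and $t_0$.
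\end{lem}

\begin{proof}
On $B(z,\rho+t_0)$ we have $v=\sum_{i\ge0}v_i$, locally in $C^1$, where
\[
  v_0=K_{t_0}*f_0,\quad f_0=K_{t_0}*v,\qquad
  v_i=(K_{t_i}+K_{t_{i-1}})*f_i,\quad f_i=(K_{t_i}-K_{t_{i-1}})*v .
\]
Set $f_i=0$ outside $B(z,\rho+2t_0)$ and $a_{-1}=0$. Then $\|f_i\|_{L^p}\le Ct_i^{1+\beta}(a_i+a_{i-1})$. By H\"older's inequality,
\[
  \sup_{B(x,t_j)}|D^lv_i|\le Ct_i^{-l-m/p}\|f_i\|_{L^p(B(x,t_j+2t_i))},
\]
and the $L^p$ norm in $x$ of the right hand side is at most $Ct_i^{-l}(1+t_j/t_i)^{m/p}\|f_i\|_{L^p}$. We estimate the oscillation of $Dv_i$ using $l=1$ for $i\ge j$ and $l=2$ for $i<j$. This gives $b_j\le C\sum_i2^{-\eps|i-j|}a_i$ with $\eps=\min\{\beta-m/p,1-\beta\}$, and both claims follow.
\end{proof}

Finally, we recall Simon's absorption argument~\cite{Si}.

\begin{lem}\label{lem:absorb}
For $k>0$ there is an $\eps_*=\eps_*(m,k)>0$ with the following property. Let $\nu$ be a finite measure on a ball $B^*$ such that
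\[
  \nu(B(z,\rho/4))\le\eps_*\,\nu(B(z,\rho))+\Gamma\rho^{-k}\qquad\text{whenever }B(z,\rho)\subset B^* .
\]
Then $\nu(B(z,\rho/2))\le C(m,k)\Gamma\rho^{-k}$ for all these balls.
\end{lem}

\begin{proof}
Let $A<\infty$ be the supremum of $\rho^k\nu(B(z,\rho/2))$ over these balls. Cover $B(z,\rho/2)$ by $N(m)$ balls $B(z_i,\rho/16)$ centered in it. Then $B(z_i,\rho/2)\subset B^*$, and the hypothesis for $B(z_i,\rho/4)$ yields $A\le N2^k\eps_*A+N4^k\Gamma$.
\end{proof}

\section{The first variation of $\E_p$}\label{sec:var}

From now on $\Sigma$ is as in Theorem~\ref{thm:main}, and $\DC$ denotes the integrand of whichever of the two energies is being considered. We abbreviate
\begin{equation}\label{eq:exponents}
  M=m(m+1)\ge6,\qquad sp=p-M>m,\qquad \gamma=s-\frac mp,\qquad \gamma_*=\frac{sp}{p-2}=1-\frac\tau2 .
\end{equation}
Let $\eps_0=\eps_0(m,n,p)\le1/10$ be as small as required by Lemma~\ref{lem:convex} below. Given a point of $\Sigma$, we move it to the origin by a rigid motion and apply a dilation, which only changes $\lambda$, so that
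\[
  \Sigma\cap\{(x,x')\in\R^m\times\R^{n-m}:|x|,|x'|<10\}=F(B_{10}),\qquad F(x)=(x,u(x)),\qquad |Du|\le\eps_0 .
\]
By~\cite[Theorem~4.1 and its proof]{BK} we may assume that $u$ is the restriction of a function in $W^{1+s,p}(\R^m)$. (This also follows from Lemmas~\ref{lem:bern} and~\ref{lem:kernel}.) Hence $\omega:=\omega_u$ satisfies
\begin{equation}\label{eq:start}
  \omega(x,t)\le Ct^\gamma,\qquad \int_{B_5}\int_0^5\omega(x,t)^pt^{-sp}\dt\,dx<\infty .
\end{equation}
Constants $C,c>0$ may depend on $m,n,p,\lambda$, on $\Sigma$ and on the chart.

For a tuple $\bx=(x_0,\dots,x_{m+1})$ of points of $\R^m$ we write $d=\diam\bx$ and $d\bx'=dx_1\cdots dx_{m+1}$. By homogeneity,
\begin{equation}\label{eq:polar}
  \int f(d)\,d\bx'=c_m\int_0^\infty f(t)\,t^M\dt .
\end{equation}
For a map $v$ into $\R^{n-m}$, and for $a=(a_1,\dots,a_{m+1})$ with $a_i\in\R^{n-m}$, put
\[
  \delta v=\Big(\frac{v(x_i)-v(x_0)}d\Big)_{i=1}^{m+1},\qquad
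  Q(a)=\bigwedge_{i=1}^{m+1}\Big(\frac{x_i-x_0}d,\,a_i\Big),
\]
\[
  W_v=d^{-1}Q(\delta v),\qquad W'_v[\varphi]=d^{-1}DQ(\delta v)\,\delta\varphi .
\]
Then $\DC(F(x_0),\dots,F(x_{m+1}))^p=g(\delta u)|W_u|^p$. Here $g(a)$ is $((m+1)!)^{-p}$ times the power $-(m+2)p$ of the diameter, or of its smooth substitute, of the points $0$ and $((x_i-x_0)/d,a_i)$. For bounded $a$ the function $g$ is Lipschitz and $c\le g\le C$, uniformly in $\bx$. Both $Q$ and $g$ are unchanged when $\bx$ is translated.

Let $J(P)=\det(I+P^TP)^{1/2}$ be the area integrand, and let
\[
  \Psi(W,P_0,\dots,P_{m+1})=|W|^p\prod_iJ(P_i),
\]
\[
  Z_v=\big(W_v,Dv(x_0),\dots,Dv(x_{m+1})\big),\qquad
  Z'_v[\varphi]=\big(W'_v[\varphi],D\varphi(x_0),\dots,D\varphi(x_{m+1})\big).
\]
In the chart the energy has the integrand $g(\delta u)\Psi(Z_u)$, whose derivative in the direction $\varphi$ is
\[
  I_u[\varphi]=g(\delta u)\,D\Psi(Z_u)\cdot Z'_u[\varphi]+\Psi(Z_u)\,Dg(\delta u)\cdot\delta\varphi .
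\]

We keep this expression only for small simplices. Fix a nonincreasing Lipschitz function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$, and put $\chi_r=\chi(d/r)$. We also regard $\chi_r$ as a function on $\Sigma^{m+2}$, equal to zero if one of the points lies outside $F(B_{10})$. For $x\in B_1$ let
\begin{align*}
  w_r(x)&=\lambda+(m+2)\int_{\Sigma^{m+1}}\big((1-\chi_r)\DC^p\big)(F(x),y_1,\dots,y_{m+1})\,d\HM^m_{y_1}\cdots d\HM^m_{y_{m+1}},\\
  \Theta_r(x)&=1+\int_{r/2}^1\omega(x,t)^{p-1}\,t^{-sp-1}\dt .
\end{align*}
The large simplices act as a surface tension $w_r$ and as a force of size $\Theta_r$.

\begin{thm}\label{thm:EL}
For $0<r\le1$ the function $w_r$ is Lipschitz on $B_1$, with $|Dw_r|\le C\Theta_r$ and
\begin{equation}\label{eq:w}
  \lambda+c\int_{\{d\le1\}}(1-\chi_r)|W_u|^p\,d\bx'\le w_r(x_0)\le C+C\int_{r/2}^1\omega(x_0,t)^pt^{-sp}\dt .
\end{equation}
Every $\varphi\in W^{1+s,p}(\R^m,\R^{n-m})$ with compact support in $B_1$ satisfies
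\begin{equation}\label{eq:EL}
  \Big|\int w_r\,DJ(Du):D\varphi\,dx+\int\chi_r\,I_u[\varphi]\,d\bx\Big|\le C\int\Theta_r|\varphi|\,dx .
\end{equation}
The constants do not depend on $r$.
\end{thm}

We need three lemmata on the integrand, which are proved after the theorem. The first expresses that $W_v$ is a second difference quotient. Let $\ang v=\inf_A|\delta(v-A)|$, where $A$ runs through the linear maps. Clearly $\ang v\le C\omega_v(x_0,d)$.

\begin{lem}\label{lem:alg}
If $v$ and $\tilde v$ have Lipschitz constant at most one and $b=\delta(\tilde v-v)$, then
\begin{gather}
  d\,|W_v|\le C\ang v,\qquad d\,|W_v'[\varphi]|\le C\big(\ang\varphi+\ang v\,|\delta\varphi|\big),\label{eq:alg1}\\
  d\,|W_{\tilde v}-W_v|\le C|b|,\qquad d\,|W'_{\tilde v}[\varphi]-W'_v[\varphi]|\le C|b|\,|\delta\varphi|,\label{eq:alg2}\\
  d\,\big|W_{\tilde v}-W_v-W'_v[\tilde v-v]\big|\le C|b|\min\big\{|b|,\ang v+\ang{\tilde v}\big\}.\label{eq:alg3}
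\end{gather}
\end{lem}

The second says that the corners of the diameter are rarely met.

\begin{lem}\label{lem:ties}
Let $x_0\in B_3$, $t\le1$ and $\eps>0$. The set of $(x_1,\dots,x_{m+1})$ with $d\le t$ for which two different edges of the simplex with vertices $F(x_i)$ differ in length by at most $\eps t$ has measure at most $C\eps t^M$.
\end{lem}

The third is a lower bound, which will be used in the following sections. Let $\Lambda v$ be the component of $W_v$ in $e_1\wedge\dots\wedge e_m\wedge\R^{n-m}$. It is linear in $v$ and vanishes for affine $v$.

\begin{lem}\label{lem:kernel}
There is a $\phi\in C_c^\infty(B_{1/2})$ with $\int\phi=1$ such that all continuous $v$ satisfy
\[
  |v(x_0)-\phi_t*v(x_0)|^p\le Ct^{(1+s)p}\int_{\{t/8\le d\le t\}}|\Lambda v|^p\,d\bx' .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
The function $\DC$ is translation invariant, homogeneous of degree $-1$, and locally Lipschitz where $\diam\by>0$. So $\DC\le C(\diam\by)^{-1}$, and the pointwise Lipschitz constant of $\DC^p$ at $\by$ is at most $C\DC(\by)^{p-1}(\diam\by)^{-2}$. Let $y_0=F(x_0)$ with $x_0\in B_1$. For tuples in the chart with $d\le1$ we have $\DC\le C\omega(x_0,d)/d$ by~\eqref{eq:alg1}. All other tuples have diameter at least one. Now~\eqref{eq:polar} gives~\eqref{eq:w} and
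\begin{equation}\label{eq:force}
  \int_{\{\chi_r<1\}\cup\{r/2\le d\le r\}}\DC^{p-1}(\diam\by)^{-2}\,d\HM^m_{y_1}\cdots d\HM^m_{y_{m+1}}\le C\Theta_r(x_0).
\end{equation}
The derivative of $\chi_r$ is supported in $\{r/2\le d\le r\}$ and is at most $C/d$. Hence $|Dw_r|\le C\Theta_r$.

Next, \eqref{eq:alg1} shows that
\begin{equation}\label{eq:I}
  |I_u[\varphi]|\le C\kappa_0^{p-1}\,\frac{\ang\varphi}d+C\kappa_0^p\,\|D\varphi\|_{L^\infty},\qquad \kappa_0:=\frac{\omega(x_0,d)}d .
\end{equation}
By H\"older's inequality, \eqref{eq:start}, \eqref{eq:polar} and Lemma~\ref{lem:morrey}, both sides of~\eqref{eq:EL} are continuous in $\varphi\in W^{1+s,p}$. We may thus assume that $\varphi$ is smooth. Then replacing $u$ by $u+t\varphi$ is a variation as in Definition~\ref{def:stat}. Only tuples with a point over the support of $\varphi$ are affected. We split their energy by means of $1=\chi_r+(1-\chi_r)$, noting that $\chi_r$ does not depend on $t$.

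By Lemma~\ref{lem:ties}, almost every tuple has a unique longest edge, so the integrand of the first part is differentiable at $t=0$. The bound~\eqref{eq:I} for $u+t\varphi$ allows us to differentiate under the integral, and we get $\int\chi_rI_u[\varphi]\,d\bx$.

In the second part all diameters are at least $r/2$, so the integrand is uniformly Lipschitz in $t$. By symmetry, the change of the $m+2$ area elements contributes $\int(w_r-\lambda)DJ(Du):D\varphi$ to the derivative. By Fatou's lemma and~\eqref{eq:force}, the change of $\DC^p$ contributes at most $C\int\Theta_r|\varphi|$ to the upper derivative. We add the derivative of $\lambda\HM^m$ and apply Definition~\ref{def:stat} to $\varphi$ and to $-\varphi$.
\end{proof}

\begin{rem}\label{rem:exact}
For $\tE_p$ the function $\DC^p$ is $C^1$ where $\diam\by>0$. The proof then shows that the expression inside the absolute value in~\eqref{eq:EL} equals $-\int J(Du)\,f_r\cdot(0,\varphi)\,dx$, where
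\[
  f_r(x)=(m+2)\int_{\Sigma^{m+1}}\big((1-\chi_r)\nabla_{y_0}\DC^p\big)(F(x),y_1,\dots,y_{m+1})\,d\HM^m_{y_1}\cdots d\HM^m_{y_{m+1}} .
\]
\end{rem}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
The coefficients of the polynomial $Q$ are bounded uniformly in $\bx$. This gives~\eqref{eq:alg2} and the bound $C|b|^2$ in~\eqref{eq:alg3}. Moreover, $Q$ vanishes on the linear space $\mathcal A=\{\delta A:A\text{ linear}\}$, because $m+1$ vectors in an $m$-plane are dependent. So the derivatives of $Q$ at points of $\mathcal A$ in directions of $\mathcal A$ vanish as well. The distance of $\delta v$ from $\mathcal A$ is $\ang v$. Replacing all arguments by their orthogonal projections onto $\mathcal A$ therefore proves~\eqref{eq:alg1}. It also proves $|D^2Q(\delta v+tb)[b,b]|\le C|b|(\ang v+\ang{\tilde v})$ for $0\le t\le1$, and Taylor's formula completes the proof of~\eqref{eq:alg3}.
\end{proof}

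\begin{proof}[Proof of Lemma~\ref{lem:ties}]
Given two different edges, there is an index $i\ne0$ that belongs to exactly one of them, say to $\{i,j\}$. Fix all points except $x_i$. Then $|F(x_i)-F(x_j)|$ has to lie in a given interval of length $2\eps t$. Along each ray from $x_j$ this function has derivative at least $(1-\eps_0^2)(1+\eps_0^2)^{-1/2}\ge1/2$. So $x_i$ is confined to a subset of $\overline{B(x_j,t)}$ of measure at most $C\eps t^m$, and Fubini's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $z_1,\dots,z_{m+1}$ vary in small balls around the vertices of a regular simplex inscribed in $\partial B_{1/4}$. Let $b_i(z)$ be the barycentric coordinates of the origin with respect to these points, and put $x_i=x_0+tz_i$, so that $t/8\le d\le t$. Subtracting from $v$ its affine interpolant at $x_1,\dots,x_{m+1}$, we find
\[
  |\Lambda v|=\frac{m!\,\HM^m(\Delta(x_1,\dots,x_{m+1}))}{d^{m+2}}\Big|v(x_0)-\sum_ib_i(z)v(x_i)\Big|
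  \ge\frac c{t^2}\Big|v(x_0)-\sum_ib_i(z)v(x_i)\Big| .
\]
Average over $z$ with a smooth compactly supported probability density. The sum becomes $\phi_t*v(x_0)$ for a kernel $\phi$ as claimed. Jensen's inequality and $2p-M=(1+s)p$ finish the proof.
\end{proof}

\section{Being stationary implies square integrable curvature}\label{sec:diff}

Part~(i) of Theorem~\ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:diff}
We have $u\in W^{2,2}_{\mathrm{loc}}(B_1)$, and for every ball $B\Subset B_1$
\begin{equation}\label{eq:gain}
  \int_B\int_0^1\omega(x,t)^p\,t^{-sp-2}\dt\,dx<\infty .
\end{equation}
\end{thm}

We reach this in finitely many steps. For $0\le\vartheta\le2$ we say that $(A_\vartheta)$ holds if for every ball $B\Subset B_1$
\[
  \int_B\int_0^{r}\omega(x,t)^pt^{-sp}\dt\,dx\le C_B\,r^\vartheta\qquad\text{for }0<r\le1 .
\]
For small $h\in\R^m$ let $u_h=u(\cdot+h)$, $v=u_h-u$ and $S=|W_u|+|W_{u_h}|$. We define a finite measure on $B_1$ by
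\[
  \nu_h(B)=\int_B|Dv|^2\,dx+\int_{\{x_0\in B,\ d\le1\}}\Big(S^{p-2}|W_{u_h}-W_u|^2+S^p|Dv(x_0)|^2\Big)\,d\bx .
\]

\begin{lem}\label{lem:step}
Assume $(A_\vartheta)$ and let $\vartheta'=\min\{2,\vartheta+\gamma/2\}$. Then for every ball $B\Subset B_1$ we have $\nu_h(B)\le C_B|h|^{\vartheta'}$ for all sufficiently small $h$.
\end{lem}

The energy is not convex in $u$. What makes Lemma~\ref{lem:step} possible is that $\Psi$ is convex, jointly in $W$ and the gradients.

\begin{lem}\label{lem:convex}
If $\eps_0$ is small enough, then $\frac12|\dot P|^2\le D^2J(P)[\dot P,\dot P]\le2|\dot P|^2$ for $|P|\le\eps_0$, and the following holds. Let $Z=(W,P_0,\dots)$ and $\tilde Z=(\tilde W,\tilde P_0,\dots)$ with $|P_i|,|\tilde P_i|\le\eps_0$. Put $S=|W|+|\tilde W|$ and $\|\zeta\|^2=S^{p-2}|\dot W|^2+S^p\sum_i|\dot P_i|^2$ for $\zeta=(\dot W,\dot P_0,\dots)$. Then
\begin{align*}
  (D\Psi(\tilde Z)-D\Psi(Z))\cdot(\tilde Z-Z)&\ge c\|\tilde Z-Z\|^2, &
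  |D\Psi(\tilde Z)\cdot\zeta|&\le CS^{p/2}\|\zeta\|,\\
  |(D\Psi(\tilde Z)-D\Psi(Z))\cdot\zeta|&\le C\|\tilde Z-Z\|\,\|\zeta\|, &
  |\Psi(\tilde Z)-\Psi(Z)|&\le CS^{p/2}\|\tilde Z-Z\| .
\end{align*}
\end{lem}

We first deduce the theorem and then prove the two lemmata.

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Let $K=2\phi-\phi*\phi$ with $\phi$ from Lemma~\ref{lem:kernel}. Then
\[
  u-K_t*u=-\int\phi_t(-h)\,\big((u_h-u)-\phi_t*(u_h-u)\big)\,dh .
\]
Since $\Lambda$ is linear, $|\Lambda v|\le|W_{u_h}-W_u|\le S$. Lemma~\ref{lem:kernel} therefore gives
\begin{equation}\label{eq:approx}
  \|u-K_t*u\|^p_{L^p(B)}\le Ct^{(1+s)p}\sup_{|h|\le t}\int_{\{x_0\in B,\ t/8\le d\le t\}}S^{p-2}|W_{u_h}-W_u|^2\,d\bx .
\end{equation}
Suppose that $(A_\vartheta)$ holds. By Lemma~\ref{lem:step} the right hand side is at most $Ct^{(1+s)p+\vartheta'}$ for small $t$. The number $\beta=s+\vartheta'/p$ is less than one, because $M>2$. So Lemma~\ref{lem:bern} yields $\int_B\omega(x,t)^p\,dx\le Ct^{sp+\vartheta'}$ for every $B\Subset B_1$, which implies $(A_{\vartheta'})$. As $(A_0)$ holds by~\eqref{eq:start}, finitely many steps lead to
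\[
  \nu_h(B)\le C_B|h|^2 .
\]
In particular $u\in W^{2,2}_{\mathrm{loc}}(B_1)$.

Now regard $N=|W_u|^{p/2-1}W_u$ as a function of $x_0$ and the differences $x_i-x_0$. Replacing $u$ by $u_h$ amounts to replacing $x_0$ by $x_0+h$, and $|N(x_0+h,\cdot)-N(x_0,\cdot)|^2$ is comparable to $S^{p-2}|W_{u_h}-W_u|^2$. Hence $\partial_{x_0}N$ is square integrable on $\{x_0\in B',\,d\le1\}$ for every ball $B'\Subset B_1$. For $B\Subset B'$ and small $t$, the supremum in~\eqref{eq:approx} is at most
\[
  Ct^2\int_{\{x_0\in B',\ t/8\le d\le t\}}|\partial_{x_0}N|^2\,d\bx ,
\]
and these integrals are summable over dyadic $t$. The second estimate of Lemma~\ref{lem:bern} with $\beta=s+2/p$ gives~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
The smooth functions $J-1$ and $\log J$ are both $\frac12|P|^2+O(|P|^4)$. This gives the bounds for $D^2J$. With $j=\sum_i\log J(P_i)$ we have
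\begin{align*}
  e^{-j}D^2\Psi[\zeta,\zeta]
  &=D^2(|W|^p)[\dot W,\dot W]+2p|W|^{p-2}(W\cdot\dot W)\,Dj[\dot P]+|W|^p\big(D^2j[\dot P,\dot P]+Dj[\dot P]^2\big)\\
  &\ge p|W|^{p-2}|\dot W|^2-C\eps_0|W|^{p-1}|\dot W||\dot P|+\tfrac12|W|^p|\dot P|^2 ,
\end{align*}
where $C=C(m,n,p)$. For small $\eps_0$ this is at least $\frac14(|W|^{p-2}|\dot W|^2+|W|^p|\dot P|^2)$. The first inequality follows by integrating along the segment from $Z$ to $\tilde Z$, since $\int_0^1|W+t(\tilde W-W)|^a\,dt\ge c_aS^a$ for $a>0$. On this segment $|D\Psi\cdot\zeta|\le CS^{p/2}\|\zeta\|$ and $|D^2\Psi[\zeta,\zeta']|\le C\|\zeta\|\|\zeta'\|$, which gives the other three.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Fix balls $B\Subset B^*\Subset B^{**}\Subset B_1$, and let $|h|$ be smaller than the distance of $B^*$ from $\partial B^{**}$. Let $B(z,\rho)\subset B^*$. Choose $\eta\in C_c^\infty(B(z,\rho/2))$ with $0\le\eta\le1$, $\eta=1$ on $B(z,\rho/4)$ and $|D^l\eta|\le C\rho^{-l}$ for $l=1,2$. Put $\varphi=\eta v$ and $r=\eps\rho$, where $\eps\in(0,1/2)$ will be fixed at the end. Constants $C$ do not depend on $\eps$, $z$, $\rho$ or $h$.

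We test~\eqref{eq:EL} with $\varphi(\cdot-h)-\varphi$. Since $\Theta_r$, $w_r$ and $|Dw_r|$ are at most $Cr^{-p}$, translation invariance gives
\begin{multline}\label{eq:tested}
  \int\big(w_r(\cdot+h)DJ(Du_h)-w_rDJ(Du)\big):D\varphi\,dx\\
  +\int\chi_r\big(I_{u_h}[\varphi]-I_u[\varphi]\big)\,d\bx\le Cr^{-p}|h|\int|D\varphi|\,dx .
\end{multline}

\emph{Step 1: the local terms.} Let $\bar w=\frac12(w_r+w_r(\cdot+h))$. The first bracket in~\eqref{eq:tested} differs from $\bar w\,(DJ(Du_h)-DJ(Du))$ by at most $Cr^{-p}|h|$. Also $|D\varphi-\eta Dv|\le C|h|/\rho$, because $|v|\le|h|$. The convexity of $J$ and Young's inequality turn~\eqref{eq:tested} into
\begin{equation}\label{eq:step1}
  \frac12\int\eta\,\bar w|Dv|^2\,dx+\int\chi_r\big(I_{u_h}[\varphi]-I_u[\varphi]\big)\,d\bx
  \le\eps\,\nu_h(B(z,\rho))+C\eps^{-1}r^{-2p-2}|h|^2 .
\end{equation}

\emph{Step 2: a pointwise estimate.} Only tuples with $d\le r$ and all points in $B(z,\rho)$ contribute to the second integral. Consider such a tuple, and let $\kappa,\mu_1,\mu_2$ be the values at $t=d$ of
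\[
  \kappa(x_0,t)=1+\frac{\omega(x_0,2t)+\omega(x_0+h,2t)}t,
\]
\[
  \mu_1(t)=\min\{|h|^\gamma,|h|t^{\gamma-1}\},\qquad
  \mu_2(t)=\min\{|h|^\gamma,|h|^2t^{\gamma-2}\}.
\]
Then $S\le C\kappa$, $|h|\le\mu_1$ and $\mu_1^2\le\mu_2=\mu_1\min\{1,|h|/d\}$. By~\eqref{eq:start} we have $|Dv|\le C|h|^\gamma$ and $\kappa\le Cd^{\gamma-1}$. Together with the formula $v(x_i)-v(x_0)=\int_0^1(Du(x_i+th)-Du(x_0+th))h\,dt$, this shows that
\begin{equation}\label{eq:dv}
  |\delta v|\le C\mu_1\quad\text{always},\qquad |\delta v|\le C|h|\kappa\quad\text{if }d>|h| .
\end{equation}
Now use~\eqref{eq:alg3}, with the first entry of the minimum if $d>|h|$ and with the second otherwise. We get
\begin{equation}\label{eq:taylor}
  \big|W'_u[v]-(W_{u_h}-W_u)\big|+\big|W'_{u_h}[v]-(W_{u_h}-W_u)\big|\le C\kappa\mu_2 .
\end{equation}
Write $\varphi=\eta(x_0)v+\psi$ with $\psi=(\eta-\eta(x_0))v$. Then
\[
  |\delta\psi|\le C|h|/\rho,\qquad |D\psi(x_i)|\le C\eps|Dv(x_i)|+C|h|/\rho .
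\]
Comparing $\psi$ with the linear map $v(x_0)\otimes D\eta(x_0)$, we also find
\begin{equation}\label{eq:comm}
  \ang\psi\le Cd\,\big(\|D^2\eta\|_{L^\infty}|v(x_0)|+\|D\eta\|_{L^\infty}|\delta v|\big)\le C\rho^{-2}d\,\mu_1 .
\end{equation}
It follows that
\begin{equation}\label{eq:Wpsi}
  |W'_u[\psi]|+|W'_{u_h}[\psi]|\le C\rho^{-2}\kappa\mu_1,\qquad
  |W'_{u_h}[\psi]-W'_u[\psi]|\le C\rho^{-2}\kappa\mu_2 .
\end{equation}
Indeed, the first estimate comes from~\eqref{eq:alg1}, and it implies the second if $d\le|h|$. If $d>|h|$, then \eqref{eq:alg2} and~\eqref{eq:dv} bound the difference by $C\rho^{-1}\kappa|h|^2/d$.

We use the seminorm of Lemma~\ref{lem:convex} for the pair $Z_u,Z_{u_h}$ and put
\[
  G=\|Z_{u_h}-Z_u\|^2=S^{p-2}|W_{u_h}-W_u|^2+S^p\sum_i|Dv(x_i)|^2 .
\]
Let $\zeta=Z'_u[\varphi]$ and $\zeta_h=Z'_{u_h}[\varphi]$. They differ only in their first entries. The estimates above give
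\begin{gather*}
  \|\zeta-\eta(x_0)(Z_{u_h}-Z_u)\|\le C\eps\,G^{1/2}+C\rho^{-2}\kappa^{p/2}\mu_1,\\
  \|\zeta_h-\zeta\|\le C\rho^{-2}\kappa^{p/2}\mu_2,\qquad |\delta\varphi|\le C\rho^{-1}\mu_1 .
\end{gather*}
Abbreviate $g=g(\delta u)$, $g_h=g(\delta u_h)$, $\Psi=\Psi(Z_u)$ and $\Psi_h=\Psi(Z_{u_h})$, and likewise for their derivatives. Let $\mathcal T$ be the set of tuples for which two different edges of the simplex with vertices $F(x_i)$ differ in length by at most $Cd\mu_1$. If $C$ is large enough, then by~\eqref{eq:dv}, outside $\mathcal T$ the same edge is the longest for $u$ and for $u_h$. In that case $g$ is given by one smooth function near both $\delta u$ and $\delta u_h$, with uniform bounds. For both energies we thus have, almost everywhere,
\[
  |g_h-g|\le C\mu_1,\qquad |Dg_h-Dg|\le C(\mu_1+\mathbf 1_{\mathcal T}).
\]
Now
\begin{align*}
  I_{u_h}[\varphi]-I_u[\varphi]={}&g\,(D\Psi_h-D\Psi)\cdot\zeta+(g_h-g)\,D\Psi_h\cdot\zeta+g_h\,D\Psi_h\cdot(\zeta_h-\zeta)\\
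  &+(\Psi_h-\Psi)\,Dg_h\cdot\delta\varphi+\Psi\,(Dg_h-Dg)\cdot\delta\varphi .
\end{align*}
By Lemma~\ref{lem:convex}, the first term is at least
\[
  c\,\eta(x_0)G-C\eps G-C\rho^{-2}\kappa^{p/2}\mu_1G^{1/2}.
\]
The second and the fourth are bounded in absolute value by $C\rho^{-2}(\kappa^{p/2}\mu_1G^{1/2}+\kappa^p\mu_1^2)$. The third is bounded by $C\rho^{-2}\kappa^p\mu_2$, and the fifth by $C\rho^{-1}\kappa^p\mu_1(\mu_1+\mathbf 1_{\mathcal T})$. Young's inequality yields
\begin{equation}\label{eq:pointwise}
  I_{u_h}[\varphi]-I_u[\varphi]\ge c\,\eta(x_0)G-C\eps G-C\eps^{-1}\rho^{-4}\kappa^p(\mu_2+\mu_1\mathbf 1_{\mathcal T}).
\end{equation}

\emph{Step 3: integration of the error.} In the following sums $t$ runs through the numbers $2^{-j}\le1$. For fixed $x_0$, Lemma~\ref{lem:ties} shows that the part of $\mathcal T$ with $t/2<d\le t$ has measure at most $C\mu_1(t)t^M$. Therefore
\[
  \mathcal R:=\int_{\{x_0\in B^*,\ d\le1\}}\kappa^p(\mu_2+\mu_1\mathbf 1_{\mathcal T})\,d\bx
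  \le C\sum_t\mu_2(t)\,t^M\int_{B^*}\kappa(x,t)^p\,dx .
\]
By $(A_\vartheta)$ for $B^{**}$ we have $\sum_{t\le t'}t^M\int_{B^*}\kappa(x,t)^p\,dx\le C(t')^\vartheta$ for $t'\le1$. Hence
\[
  \mathcal R\le C|h|^{\vartheta+\gamma}+C\sum_{t>|h|}\Big(\frac{|h|}t\Big)^2t^{\vartheta+\gamma}
  \le C|h|^{\vartheta'}+C\sum_{t>|h|}\Big(\frac{|h|}t\Big)^{\vartheta'}t^{\vartheta'+\gamma/2}\le C|h|^{\vartheta'} .
\]

\emph{Step 4: absorption.} A permutation of the points multiplies $W_u$ and $W_{u_h}$ by its sign. So the integral of $G$ over our tuples is at most $(m+2)\nu_h(B(z,\rho))$. On the other hand, the lower bound in~\eqref{eq:w} gives
\[
  \bar w(x_0)\ge\lambda+c\int_{\{d\le1\}}(1-\chi_r)S^p\,d\bx' ,
\]
and for $d\ge r/2$ we have $S^{p-2}|W_{u_h}-W_u|^2\le Cr^{-p-2}|h|^2$ by~\eqref{eq:alg2}. Consequently
\[
  \nu_h(B(z,\rho/4))\le C\int\eta\,\bar w|Dv|^2\,dx+C\int\chi_r\,\eta(x_0)G\,d\bx+Cr^{-p-2}|h|^2 .
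\]
Combining this with~\eqref{eq:step1}, \eqref{eq:pointwise} and Step~3, we arrive at
\[
  \nu_h(B(z,\rho/4))\le C\eps\,\nu_h(B(z,\rho))+C(\eps)\,\rho^{-2p-2}|h|^{\vartheta'} .
\]
We fix $\eps$ so that $C\eps\le\eps_*(m,2p+2)$. Lemma~\ref{lem:absorb} and a finite covering of $B$ complete the proof.
\end{proof}

\section{Regularizing effects of the surface tension}\label{sec:eps}

For $z\in B_{1/2}$ and $0<r\le1$ we define the \emph{excess}
\[
  E(z,r)=\fint_{B(z,r)}|Du-(Du)_{B(z,r)}|^2\,dx+r^{-m}\int_{B(z,r)}\int_0^r\omega(x,t)^pt^{-sp}\dt\,dx ,
\]
where $(Du)_{B}$ is the mean value over $B$. Our aim is the following criterion for regularity.

\begin{thm}\label{thm:eps}
Let $z_0\in B_{1/2}$ and suppose that $E(z_0,r)=o(r^{2\gamma_*})$ as $r\to0$. Then $\Div DJ(Du)$ is essentially bounded near $z_0$.
\end{thm}

We have
\begin{equation}\label{eq:Eprop}
  E(z,t)\le(r/t)^mE(z,r)\quad\text{for }t\le r,\qquad \omega(z,r/2)^p\le Cr^{sp}E(z,r).
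\end{equation}
The second inequality holds because $B(x,t)\supset B(z,r/2)$ for $x\in B(z,r/4)$ and $t\ge3r/4$. The influence of the larger scales is measured by
\[
  T(z,r)=1+\int_r^1E(z,t)^{1-1/p}\,t^{-1-s}\dt,\qquad Y(z,r)=1+\int_r^1E(z,t)\dt .\]
Let $r\le1/4$ and $x\in B(z,r/4)$. Then $\omega(x,t)\le\omega(z,\max\{r/2,2t\})$, so \eqref{eq:Eprop} and Theorem~\ref{thm:EL} imply
\begin{equation}\label{eq:tails}
  \Theta_{r/16}+|Dw_{r/16}|\le CT(z,r),\qquad \lambda\le w_{r/16}\le CY(z,r)\qquad\text{on }B(z,r/4).
\end{equation}
Theorem~\ref{thm:eps} follows by iterating one lemma, whose proof is given at the end of the section.

\begin{lem}\label{lem:decay}
There is a $C_0=C_0(m,n)$ such that for all $\theta\in(0,1/32]$ and $L\ge1$ there is an $\eps>0$ with the following property. If $z\in B_{1/2}$, $r\le1/4$ and $e>0$ satisfy
\[
  E(z,r)\le e^2,\qquad e\le\eps r^{\gamma_*},\qquad r\,T(z,r)\le\eps e,\qquad Y(z,r)\le L,
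\]
then $E(z,\theta r)\le C_0\theta^2e^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Since $1+s=2-M/p<2-2/p$, there is a $b\in(\gamma_*,1)$ with $2b(1-1/p)>1+s$. Fix $\theta\le1/32$ with $C_0\theta^2\le\theta^{2b}$. By hypothesis $L:=Y(z_0,0)+2$ is finite. Let $\eps$ be given by Lemma~\ref{lem:decay}, and let $\eps_1\le\eps$ be a small number to be chosen shortly.

By~\eqref{eq:exponents} we have $\gamma_*(1-2/p)=s$. Therefore $2\gamma_*(1-1/p)-1-s=\gamma_*-1<0$, and the hypothesis gives $rT(z_0,r)=o(r^{\gamma_*})$. We can thus find $r_0\le1/4$ such that, with $e_0=\eps_1r_0^{\gamma_*}$,
\[
  E(z,r_0)<e_0^2,\qquad r_0T(z,r_0)<\tfrac12\eps e_0,\qquad Y(z,r_0)<L-1
\]
for $z=z_0$. By continuity this holds for all $z$ in a ball $B$ around $z_0$.

Let $r_j=\theta^jr_0$ and $e_j=\theta^{jb}e_0$. We claim that $E(z,r_j)\le e_j^2$ for all $j$ and all $z\in B$. Suppose that this is true up to the index $j$. By~\eqref{eq:Eprop} we then have $E(z,t)\le C_\theta e_0^2(t/r_0)^{2b}$ for $r_j\le t\le r_0$. The choice of $b$ gives
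\begin{align*}
  T(z,r_j)&\le T(z,r_0)+C_\theta\,e_0^{2-2/p}r_0^{-1-s}=T(z,r_0)+C_\theta\,\eps_1^{1-2/p}\,\frac{e_0}{r_0},\\
  Y(z,r_j)&\le Y(z,r_0)+C_\theta\,\eps_1^2 ,
\end{align*}
with $C_\theta$ independent of $j$, $r_0$ and $\eps_1$. We choose $\eps_1$ so small that $C_\theta\eps_1^{1-2/p}\le\eps/2$ and $C_\theta\eps_1^2\le1$. Then $Y(z,r_j)\le L$ and
\begin{equation}\label{eq:Tbound}
  T(z,r_j)\le\eps e_0/r_0 .
\end{equation}
As $\gamma_*<b<1$, we get $r_jT(z,r_j)\le\eps e_j$ and $e_j\le\eps r_j^{\gamma_*}$. Lemma~\ref{lem:decay} proves the claim for $j+1$.

By~\eqref{eq:Tbound} and~\eqref{eq:tails}, the functions $\Theta_r$, $w_r$ and $|Dw_r|$ are bounded on $B$ uniformly in $r$. As $r\downarrow0$, the $w_r$ increase to a Lipschitz function $w\ge\lambda$ on $B$, and the second integral in~\eqref{eq:EL} tends to zero by dominated convergence. Hence
\[
  \Big|\int w\,DJ(Du):D\varphi\,dx\Big|\le C\int|\varphi|\,dx\qquad\text{for all }\varphi\in C_c^\infty(B,\R^{n-m}).
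\]
So $\Div(w\,DJ(Du))$ is bounded on $B$, and therefore so is $\Div DJ(Du)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) follows from Theorem~\ref{thm:diff}. The last $n-m$ components of the mean curvature vector are $\Div DJ(Du)/J(Du)$. Since this vector is normal and $|Du|\le\eps_0$, its length is comparable to $|\Div DJ(Du)|$.

By Theorem~\ref{thm:diff}, the function
\[
  \Xi(x)=|D^2u(x)|^2+\int_0^1\omega(x,t)^pt^{-sp-2}\dt
\]
is locally integrable on $B_1$. Hence $r^{\tau-m}\int_{B(z,r)}\Xi\to0$ for $\HM^{m-\tau}$-almost every $z$; see \cite[Section~2.4.3]{EG}. At such a point of $B_{1/2}$, Poincar\'e's inequality gives
\[
  E(z,r)\le Cr^{2-m}\int_{B(z,r)}\Xi\,dx=o(r^{2-\tau})=o(r^{2\gamma_*}).
\]
Theorem~\ref{thm:eps} and a finite covering of $\Sigma$ by charts show that $\HM^{m-\tau}(\sing\Sigma)=0$.

Where $f=\Div DJ(Du)$ is bounded, each $\partial_iu\in W^{1,2}$ solves the linear elliptic system
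\begin{equation}\label{eq:linear}
  \Div\big(D^2J(Du)\,D\partial_iu\big)=\partial_if ,
\end{equation}
whose coefficients are continuous. The $L^q$ theory \cite[Chapter~7]{GM} gives $u\in W^{2,q}_{\mathrm{loc}}$ there for all $q<\infty$. This proves~(ii).

Finally, let $u$ be $C^{1,\alpha}$ near $z_0$ with $\gamma_*<\alpha\le1$. Then $E(z_0,r)\le Cr^{2\alpha}+Cr^{(\alpha-s)p}$ for small $r$. Since $(\gamma_*-s)p=2\gamma_*$, Theorem~\ref{thm:eps} applies, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Fix $\theta$ and $L$, and suppose that the claim fails along a sequence of triples $(z,r,e)$ with $\eps\to0$. We suppress the index, pass to subsequences freely, and use the symbol $o(\cdot)$ for this limit.

\emph{Step 1: normalization.} Let $\ell$ be the affine map for which $u-\ell$ and its gradient have mean zero on $B(z,r)$. Put $A=D\ell$ and $w=w_{r/16}$. The functions
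\[
  U(y)=\frac{(u-\ell)(z+ry)}{re}
\]
satisfy $\fint_{B_1}|DU|^2\le1$. We may assume that $U\to U_\infty$ weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$, and that $A\to A_\infty$. By~\eqref{eq:tails},
\begin{equation}\label{eq:smallforce}
  r\big(\Theta_{r/16}+|Dw|\big)=o(e)\qquad\text{uniformly on }B(z,r/4),
\end{equation}
and we may assume that $w(z+r\,\cdot)$ converges uniformly on $B_{1/4}$ to a constant $w_\infty\in[\lambda,CL]$.

Put $\sigma=r^se^{2/p}$. Then $\sigma\to0$ and $e/\sigma\le\eps^{1-2/p}\to0$. By~\eqref{eq:Eprop} we have $\omega(z,r/2)\le C\sigma$, and the mean of $|Du-A|$ over $B(z,r/2)$ is at most $Ce$. Hence $|Du-A|\le C\sigma$ on $B(z,r/2)$. The functions $(e/\sigma)U$ are thus uniformly Lipschitz on $B_{1/2}$. They tend to zero in $L^2$, and therefore uniformly. In other words,
\begin{equation}\label{eq:height}
  H:=r^{-1}\sup_{B(z,r/2)}|u-\ell|=o(\sigma).
\end{equation}
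Let $\mathbb A=D^2J(A_\infty)$. For test functions $\varphi$ supported in $B(z,r/4)$ we write
\begin{equation}\label{eq:split}
  \int w\,DJ(Du):D\varphi=\int w\,(DJ(Du)-DJ(A)):D\varphi-\int\varphi\cdot DJ(A)\,Dw .
\end{equation}
Here $DJ(Du)-DJ(A)=(\mathbb A+o(1))(Du-A)$ uniformly on $B(z,r/2)$.

For such $\varphi$, the function $\chi_{r/16}I_u[\varphi]$ vanishes outside the set $\mathcal D$ of tuples with $x_0\in B(z,5r/16)$ and $d\le r/16$. All points of these tuples lie in $B(z,r/2)$. With $\kappa_0$ as in~\eqref{eq:I}, the definition of $E$, \eqref{eq:polar} and H\"older's inequality give, for every function $\xi\ge0$ on $\mathcal D$,
\begin{equation}\label{eq:holder}
  \int_{\mathcal D}\kappa_0^p\,d\bx\le Cr^me^2,\qquad
  \int_{\mathcal D}\kappa_0^{p-1}\xi\,d\bx\le Cr^me^2\,\frac r\sigma\Big(\fint_{\mathcal D}\xi^p\,d\bx\Big)^{1/p}.
\end{equation}
We have used that $|\mathcal D|=Cr^{m+M}$ and $r^{M/p}e^{-2/p}=r/\sigma$.

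\emph{Step 2: the limit equation.} Take $\varphi=r\bar\varphi((\cdot-z)/r)$ with a fixed $\bar\varphi\in C_c^\infty(B_{1/4},\R^{n-m})$. Then $|D\varphi|\le C$ and $\ang\varphi\le Cd/r$. By~\eqref{eq:I} and~\eqref{eq:holder},
\[
  \int\chi_{r/16}|I_u[\varphi]|\,d\bx\le Cr^m(e^2/\sigma+e^2)=o(r^me).
\]
We divide~\eqref{eq:EL} by $r^me$ and use~\eqref{eq:smallforce} and~\eqref{eq:split} to obtain $\int\mathbb A[DU_\infty,D\bar\varphi]=0$. So $U_\infty$ solves an elliptic system with constant coefficients in $B_{1/4}$, and
\begin{equation}\label{eq:harm}
  \fint_{B_\theta}|DU_\infty-(DU_\infty)_{B_\theta}|^2\le C_1(m,n)\,\theta^2 .
\end{equation}

\emph{Step 3: strong convergence.} Let $\bar\eta\in C_c^\infty(B_{1/4})$ with $0\le\bar\eta\le1$ and $\bar\eta=1$ on $B_{1/5}$. Put $\eta=\bar\eta((\cdot-z)/r)$ and take $\varphi=\eta(u-\ell)$, so that $|D\varphi|\le C\sigma$. For a tuple in $\mathcal D$ write $\varphi=\eta(x_0)(u-\ell)+\psi$. Since $W_\ell=0$, \eqref{eq:alg3} gives
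\[
  |W'_u[u-\ell]-W_u|\le C\sigma\kappa_0 .
\]
We have $|\delta\psi|\le C\sigma$ and $|\delta(u-\ell)|\le C\min\{\sigma,rH/d\}$. As in~\eqref{eq:comm}, it follows that
\[
  \frac{\ang\psi}d\le C\,\frac\sigma r\,\xi,\qquad \xi=\min\Big\{1,\frac rd\,\frac H\sigma\Big\}.
\]
Using~\eqref{eq:alg1} for $W'_u[\psi]$, we conclude that
\[
  I_u[\varphi]\ge c\,\eta(x_0)|W_u|^p-C\sigma\kappa_0^p-C\,\frac\sigma r\,\kappa_0^{p-1}\xi .
\]
By~\eqref{eq:height} and dominated convergence, $\fint_{\mathcal D}\xi^p\to0$. So by~\eqref{eq:holder} the last two terms have integral $o(r^me^2)$ over $\mathcal D$.

Since $\int|\varphi|\le Cr^{m+1}e$, \eqref{eq:smallforce} shows that the right hand side of~\eqref{eq:EL} and the last term of~\eqref{eq:split} are $o(r^me^2)$ as well. The remaining term of~\eqref{eq:split}, divided by $r^me^2$, equals
\[
  w_\infty\int\mathbb A[DU,D(\bar\eta U)]+o(1)=w_\infty\int\bar\eta\,\mathbb A[DU-DU_\infty,DU-DU_\infty]+o(1).
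\]
Here we used the convergence of $U$ and the identity $\int\mathbb A[DU_\infty,D(\bar\eta U_\infty)]=0$. Thus~\eqref{eq:EL} yields
\begin{equation}\label{eq:strong}
  \int_{B_{1/5}}|DU-DU_\infty|^2\,dy+\frac1{r^me^2}\int_{\{x_0\in B(z,r/5),\ d\le r/32\}}|W_u|^p\,d\bx\longrightarrow0 .
\end{equation}

\emph{Step 4: conclusion.} We apply Lemma~\ref{lem:bern} to $v=u-\ell$ with $K=\phi$, $\beta=s$ and $\rho=t_0=r/32$. As $|\Lambda v|=|\Lambda u|\le|W_u|$, Lemma~\ref{lem:kernel} and~\eqref{eq:strong} give $\sum_{i\ge1}a_i^p=o(r^me^2)$. By~\eqref{eq:height} also $a_0^p\le Cr^{m-sp}H^p=o(r^me^2)$. Hence
\[
  \int_{B(z,r/32)}\int_0^{r/32}\omega(x,t)^pt^{-sp}\dt\,dx=o(r^me^2).
\]
Together with~\eqref{eq:strong} and~\eqref{eq:harm} this shows that $\limsup E(z,\theta r)/e^2\le C_1\theta^2$. For $C_0=C_1+1$ we have reached a contradiction.
\end{proof}

\section{Smoothness of the regular part for $\tE_p$}\label{sec:smooth}

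In this section $\Sigma$ is stationary for $\tE_p$, and the origin of our chart does not belong to $\sing\Sigma$. By Theorem~\ref{thm:main}, $u$ is $C^{1,\alpha}$ near $0$ for all $\alpha<1$. Since $sp+1<p-1$, the functions $\Theta_r$ are then bounded near $0$ uniformly in $r$. By~\eqref{eq:force} the integral
\[
  f(x)=(m+2)\int_{\Sigma^{m+1}}\nabla_{y_0}\DC^p(F(x),y_1,\dots,y_{m+1})\,d\HM^m_{y_1}\cdots d\HM^m_{y_{m+1}}\in\R^n
\]
converges absolutely there. We write $f''$ for its last $n-m$ components. Theorem~\ref{thm:smooth} reduces to

\begin{lem}\label{lem:boot}
Let $l\ge1$ be an integer, and assume that $l<p-1$ or that $p$ is even. If $u$ is $C^{l,\alpha}$ on a ball $B$ around $0$ for all $\alpha<1$, then $f$ is $C^{l-1,\alpha}$ on a smaller ball for all $\alpha<1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $w=\lim_{r\to0}w_r\ge\lambda$ near $0$. The gradient $Dw_r$ differs from $DF^Tf_r$ by the term containing the derivative of $\chi_r$. This term is bounded by $C\int_{r/2}^r\omega(x,t)^{p-1}t^{-sp-1}\,dt/t$, which tends to zero uniformly. Letting $r\to0$ here and in Remark~\ref{rem:exact}, we obtain
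\[
  Dw=DF^Tf,\qquad \Div\big(w\,DJ(Du)\big)=J(Du)\,f'' .
\]
Under the assumptions of Lemma~\ref{lem:boot} it follows that
\[
  \Div DJ(Du)=w^{-1}\big(J(Du)f''-DJ(Du)\,DF^Tf\big)
\]
is $C^{l-1,\alpha}$ near $0$ for all $\alpha<1$. The coefficients of~\eqref{eq:linear} are $C^{l-1,\alpha}$ too. By Schauder theory \cite[Chapter~5]{GM}, $u$ is $C^{l+1,\alpha}$ near $0$ for all $\alpha<1$. Induction on $l$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boot}]
We split the integral by a smooth cut-off function of $\sum_i|x_i-x_0|^2$, supported in a small neighborhood of zero. The map $W\mapsto|W|^{p-2}W$ is of class $C^l$, so the part with large simplices is a $C^l$ function of $x$.

In the other part we write $x_0=x$ and $x_i=x+z_i$, and integrate over $z=(z_1,\dots,z_{m+1})$. Up to the cut-off, which depends only on $z$, the integrand has the form
\begin{equation}\label{eq:integrand}
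  \Big(d^{-2}\,\Pi_1(\delta u)\,|W_u|^{p-2}W_u+d^{-1}\,\Pi_2(\delta u)\,|W_u|^p\Big)\prod_{i\ge1}J(Du(x+z_i)).
\end{equation}
Here $\Pi_1$ and $\Pi_2$ are smooth, and each of their derivatives is bounded uniformly in $z$.

Fix $z$ and a small $\eps>0$, and take all norms with respect to $x$ on a smaller ball. Since $u\in C^{l,1-\eps}$, we have $\|\delta u\|_{C^{l-1}}\le C$ and $\|\delta u\|_{C^l}\le Cd^{-\eps}$. The vector $a(x)=(Du(x)z_i/d)_i$ satisfies $\|a\|_{C^{l-1}}\le C$ and $Q(a)=0$. Taylor's formula for the derivatives of $u$ of order at most $l-1$ gives $\|\delta u-a\|_{C^{l-1}}\le Cd^{1-\eps}$. Writing $W_u=d^{-1}(Q(\delta u)-Q(a))=d^{-1}Q(\delta u)$, we get
\[
  \|W_u\|_{C^{l-1}}\le Cd^{-\eps},\qquad \|W_u\|_{C^l}\le Cd^{-1-\eps}.
\]
When we differentiate the bracket in~\eqref{eq:integrand} at most $l$ times, each term contains at most one factor $D^lW_u$. So the $C^l$ norm of the bracket is at most $Cd^{-3-N\eps}$, with $N=N(p,l)$. The product of the Jacobians is bounded in $C^{l-1,\alpha}$. As $M\ge6$, \eqref{eq:polar} shows that for small $\eps$ the $C^{l-1,\alpha}$ norm of~\eqref{eq:integrand} is integrable in $z$. This proves the lemma.
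\end{proof}

\end{document}
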